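\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemme}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rmq}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ddk}{\dot\Delta_k}
\newcommand{\Bes}{\dot B^1_{\infty,1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title[Endpoint stability for IPM and damped Boussinesq]{Stability of stratified solutions to the IPM and damped Boussinesq equations in the endpoint Besov space}
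\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the linear stable stratification is globally stable for the Incompressible Porous Media equation (IPM), and for the two-dimensional Boussinesq equations with damped velocity, under perturbations that are small in the scale-invariant space $\Bes(\R^2)$. The estimates are uniform in the relaxation parameter, and no integrability, decay or periodicity is assumed. On the plane, the best previous results required smallness in $\dot B^2_{2,1}$ for IPM and in $\dot H^{1-\tau}\cap\dot H^s$, $s>3$, for the Boussinesq system. Our space is optimal in the critical Besov scale: stability fails in $\dot B^1_{\infty,r}$ for every $r>1$.

We also obtain asymptotic stability for data in $H^s(\R^2)$, $s>2$, whose Sobolev norm may be large, and a rate for the relaxation limit. At the endpoint the optimal bound for the Lipschitz norm of the vertical velocity is $1/t$, which is not integrable. We get around this by combining two Lagrangian descriptions of the flow.
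\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$ of an incompressible fluid moving under gravity in a two-dimensional porous medium obeys the IPM system
\begin{equation}\tag{IPM}\label{IPM}
\pa_t\rho+u\cdot\nabla\rho=0,\qquad u+\nabla P=-\rho e_2,\qquad \dv u=0,
\end{equation}
where $x=(x_1,x_2)\in\R^2$ and $e_2=(0,1)$. We study solutions $\rho=\rho_0-x_2+b$ near the stably stratified state $\rho_0-x_2$. The perturbation solves the case $\eps=0$ of
\begin{equation}\tag{B$_\eps$}\label{B}
\left\{\begin{aligned}
&\pa_tb+u\cdot\nabla b=u_2,\\
&\eps^2(\pa_tu+u\cdot\nabla u)+u+\nabla P=-be_2,\\
&\dv u=0.
\end{aligned}\right.
\end{equation}
For $\eps>0$, the pair $(b,\eps u)(\eps t,x)$ solves the Boussinesq equations near the same state, with damping term $-u/\eps$.

Asymptotic stability for \eqref{IPM} in $\R^2$ goes back to Elgindi \cite{El}, for perturbations in $H^{20}\cap W^{4,1}$. The damped Boussinesq system was first treated by Wan \cite{Wan}, and both models were studied in a channel by Castro, C\'ordoba and Lear \cite{CCL1,CCL2}. Our starting point is the work of Bianchini, Crin-Barat and Paicu \cite{BCP}. They proved global existence for \eqref{B}, uniformly in $\eps\le1/2$, when $(b_\inn,\eps u_\inn)$ is small in $\dot H^{1-\tau}\cap\dot H^s$ with $0<\tau<1$ and $s\ge3+\tau$, and they justified the limit $\eps\to0$. See \cite{JK,Park} for IPM at comparable regularity.

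The Sobolev threshold has since been lowered to $s>2$. On $\mathbb T\times\R$ this is due to Bianchini, Jo, Park and Wang \cite{BJPW} for IPM, and to Bianchini and Conti \cite{BC} for \eqref{B} with small $\eps$; see \cite{BMN} for the channel. On $\R^2$ it was obtained for IPM by Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} and by Li and Li \cite{LL}. To our knowledge the weakest hypothesis on the plane is that of \cite{BCSW}: $\eps=0$, $b_\inn\in\dot B^1_{2,1}\cap\dot B^2_{2,1}$, and $b_\inn$ small in $\dot B^2_{2,1}$. In the other direction, the stable IPM equation is strongly ill-posed in $H^2$ \cite{BCM} and mildly ill-posed in $W^{1,\infty}$ \cite{XY}.

All these stability theorems are set in spaces built on $L^2$. However, \eqref{B} is invariant under $(b,u)\mapsto\lambda^{-1}(b,u)(t,\lambda x)$, and there is a whole chain of invariant spaces which control the Lipschitz norm:
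\[
\dot B^2_{2,1}\subset\dot B^{1+2/p}_{p,1}\subset\Bes,\qquad 2<p<\infty .
\]
Our first goal is to prove stability in the largest of them, for both models. Our second goal is to show that it fails as soon as the summation index exceeds $1$.

The case $p=\infty$ is also an endpoint for the time decay. The linearized IPM equation damps the frequency $\xi$ at the rate $\xi_1^2/|\xi|^2$. For data in $\dot B^{1+2/p}_{p,1}$ this gives $\|\nabla u_2\|_{L^\infty}\lesssim t^{-1-1/(2p)}$, which is integrable only when $p<\infty$. So we can use neither the bound on $\nabla u_2$ in $L^1_t(L^\infty)$, which is central in \cite{El,BCP,BJPW,BC,BCSW}, nor an energy functional as in \cite{LL}.

\subsection{A Lagrangian formulation}\label{sec:form}
Write $\{f,g\}=\pa_1f\pa_2g-\pa_2f\pa_1g$ and $\curl u=\pa_1u_2-\pa_2u_1$. Let $\Phi(t,a)=a+\zeta(t,a)$ be the position of the particle with label $a$, and let $v=\pa_t\zeta$. The functions $J=\det\nabla\Phi$ and $c=b\circ\Phi-\zeta_2$ do not depend on time, and \eqref{B} becomes
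\begin{equation}\label{lag}
\left\{\begin{aligned}
&\dv\zeta+\{\zeta_1,\zeta_2\}=J-1,\\
&(1+\eps^2\pa_t)\big(\curl v+\{v_1,\zeta_1\}+\{v_2,\zeta_2\}\big)+\pa_1(c+\zeta_2)+\{c,\zeta_2\}=0.
\end{aligned}\right.
\end{equation}
This is the analogue of Cauchy's form of the Euler equations, which was used in H\"older spaces by Frisch and Zheligovsky \cite{FZ}. It has no transport term, and every nonlinearity is a Jacobian. Jacobians are well behaved in $\Bes$, and each of them contains one horizontal derivative.

\subsection{Two choices of labels}
At time $t$ the solution varies horizontally on scales $\sqrt t$ times longer than the vertical ones. We therefore measure it in the $\Bes$ norm of the variables $(x_1/\sqrt t,x_2)$, and we use \eqref{lag} twice.

$\bullet$ We first label the particles by their position at the \emph{final} time $t_0$, and work on $[t_0/2,t_0]$. The nonlinear terms then vanish at $t_0$, exactly where the kernels of the linear problem are singular. This reduces the whole estimate to a bound on the vertical regularity of $b$.

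$\bullet$ We then take the \emph{density} as vertical label, and work on $[1,t_0]$. In these labels $\pa_1\Phi$ is given pointwise by $\nabla b$, so that $\nabla u_2$ never has to be integrated in time. This bounds the vertical regularity of time averages of $b\circ\Phi$, and the first step lets us remove the average.

Level sets of the density serve as coordinates in \cite{Park,BJPW,BCSW}. The cancellation behind the second step is the one that Li and Li \cite{LL} exploit through an energy weighted by a power of $1-\pa_2b$.

\section{Main results}

Let $\ddj=\varphi(2^{-j}D)$ be the homogeneous Littlewood-Paley blocks, with $\varphi$ supported in $1/2\le|\xi|\le2$; see \cite{BCD}. We realize $\Bes$ as the Banach space $E$ of Lipschitz functions on $\R^2$ such that
\[
f(0)=0,\qquad f(x)=o(|x|)\ \text{ at infinity},\qquad \|f\|_{\Bes}=\sum_{j\in\mathbb Z}2^j\|\ddj f\|_{L^\infty}<\infty .
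\]
For $f\in E$, the series $\nabla f=\sum_j\nabla\ddj f$ converges absolutely in $L^\infty$.

A \emph{solution} on $[0,T]$ is a pair $(b,u)$, continuous in $(t,x)$ and bounded in $E\times E^2$, which solves \eqref{B} in the sense of distributions for some $P$. The condition at the origin only fixes a reference frame. Indeed, \eqref{B} is invariant under
\begin{equation}\label{gauge}
(b,u)\mapsto\big(b(t,x+q(t))-q_2(t)+C,\ u(t,x+q(t))-q'(t)\big),
\end{equation}
and one can take for $q$ the path of a particle. The initial velocity is always divergence free. When $\eps=0$ it is not prescribed, and terms containing it are omitted.

\begin{Thm}[Stability in the endpoint space]\label{Thm:main}
Let $\eps_0>0$. There are $\delta_0,C>0$, depending only on $\eps_0$, with the following property. If $0\le\eps\le\eps_0$, $(b_\inn,u_\inn)\in E\times E^2$ and
\[
\delta:=\|b_\inn\|_{\Bes}+\eps^2\|u_\inn\|_{\Bes}\le\delta_0,
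\]
then \eqref{B} has a unique global solution. For all $t\ge0$,
\begin{equation}\label{stab}
\|b(t)\|_{\Bes}+\eps^2\|u(t)\|_{\Bes}\le C\delta,
\end{equation}
and for all $t\ge1$,
\begin{equation}\label{decay}
t^{1/2}\big(\|\pa_1b(t)\|_{L^\infty}+\|u(t)\|_{\Bes}\big)+t\|\nabla u_2(t)\|_{L^\infty}\le C\delta .
\end{equation}
\end{Thm}

\begin{Rmq}[Comparison with earlier hypotheses]
Up to constants, $E$ contains $\dot B^{1+2/p}_{p,1}$ for every $p$, and all bounded $C^{1,\alpha}$ functions. In particular it contains $H^s$, $s>2$, on $\R^2$, $\mathbb T\times\R$ and $\mathbb T^2$. The smallness condition is weaker than those of \cite{BCP,BCSW,LL} even for test functions: if $0\neq\phi\in C_c^\infty$ and $R$ is large, $\delta\phi(x/R)\sin x_2$ has size $\delta$ in $\Bes$ and size $\delta R$ in $\dot B^2_{2,1}$. Moreover the unscaled velocity $\eps u_\inn$ may be as large as $\delta_0/\eps$, and $\eps_0$ is arbitrary.
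\end{Rmq}

\begin{Rmq}[On the decay rates]
For $\eps=0$ and $|k|=1$, the plane wave $b=\delta e^{-tk_1^2}\sin(k\cdot x)$ is an exact solution. Taking $k_1=t^{-1/2}$ shows that the rates in \eqref{decay} are optimal. Taking $k_1=0$ shows that $b$ itself need not decay.
\end{Rmq}

The next result shows that $\Bes$ cannot be replaced by a larger critical Besov space.

\begin{Thm}[Instability for $r>1$]\label{Thm:inst}
Let $\eps\ge0$, $1\le p\le\infty$ and $1<r\le\infty$. There are data $b_\inn\in C_c^\infty(\R^2)$, arbitrarily small in $\dot B^{1+2/p}_{p,r}$, such that the maximal $H^\infty$ solution of \eqref{B} on $[0,T^*)$, with $u_\inn=0$ if $\eps>0$, satisfies
\[
\sup_{t<T^*}\Big(\|b(t)\|_{\dot B^1_{\infty,\infty}}+\eps^2\|u(t)\|_{\dot B^1_{\infty,\infty}}\Big)=\infty .
\]
Hence the stratified state is stable in $\dot B^1_{\infty,r}$ if and only if $r=1$.
\end{Thm}

\begin{Rmq}[Comparison with Kiselev-Yao]
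The obstruction is a closed level curve of the density. This idea is due to Kiselev and Yao \cite{KY}, who used it for IPM in a periodic channel with data small in $H^{2-\gamma}$. For $\eps=0$ and $p=r=2$, a stronger, instantaneous form of instability is proved in \cite{BCM}.
\end{Rmq}

For Sobolev data the perturbation tends to zero.

\begin{Thm}[Asymptotic stability for Sobolev data]\label{Thm:sob}
Let $\cH=\dot H^{s_0}\cap\dot H^{s_1}$ with $0<s_0<1$ and $s_1>2$. Let $0\le\eps\le\eps_0$, $(b_\inn,u_\inn)\in\cH$ and $K=\|(b_\inn,\eps u_\inn)\|_\cH$. If $\delta$ is small enough in terms of $\eps_0,s_0,s_1$ only, then the $\cH$-valued solution of \eqref{B} is global, and
\begin{gather}
\|(b,\eps u)\|_{L^\infty(\R_+;\cH)}+\|(u,\cR_1b)\|_{L^2(\R_+;\cH)}\le CKe^{CK},\label{sob1}\\
t^{1/4}\|\nabla b(t)\|_{L^\infty}+t^{3/4}\|\nabla u(t)\|_{L^\infty}+t^{5/4}\|\nabla u_2(t)\|_{L^\infty}\le CKe^{CK}\quad(t\ge1).\label{sob2}
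\end{gather}
Here $\cR_i=\pa_i(-\Delta)^{-1/2}$, and $C$ depends only on $\eps_0,s_0,s_1$.
\end{Thm}

Thus the condition $s\ge3+\tau$ in the global existence theorem of \cite{BCP} becomes $s>2$, and the Sobolev norm no longer has to be small. Our last result concerns the limit $\eps\to0$.

\begin{Thm}[Relaxation limit]\label{Thm:relax}
Under the hypotheses of Theorem \ref{Thm:main}, let $b^\eps$ and $b^0$ be the solutions with parameters $\eps$ and $0$ and the same $b_\inn$. Let $\Phi^\eps,\Phi^0$ be their flows. For $0\le t\le T$,
\[
\|\Phi^\eps(t)-\Phi^0(t)\|_{\Bes}+\sup_{x\neq0}\frac{|b^\eps(t,x)-b^0(t,x)|}{|x|}\le C_T\,\eps^2\|(b_\inn,u_\inn)\|_{\Bes}.
\]
\end{Thm}

For the ill-prepared data of \cite{BCP,BC}, where $u_\inn=O(1/\eps)$, this gives the rate $O(\eps)$.

\begin{Rmq}[What is not covered]
We only treat the linear profile and those close to it in $E$. General monotone profiles are considered, for Sobolev perturbations, in \cite{BJPW,BMN}. We also do not recover the faster decay known for periodic or integrable data \cite{El,BJPW,BCSW}.
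\end{Rmq}

\section{Anisotropic norms on the endpoint space}

From now on $\nu=\eps^2$, and implicit constants depend only on $\eps_0$ unless otherwise stated. Fourier multipliers act on $E$ block by block, the value at the origin being subtracted. We write $\PP$ for the Leray projector, $\QQ=1-\PP$, and $A=-\cR_1^2$, whose symbol is $\xi_1^2/|\xi|^2$. An element of $E^2$ is determined by its curl and its divergence.

Let $D_hf(x)=f(x+h)-2f(x)+f(x-h)$. For $\kappa\ge1$ we set
\[
[f]_i=\int_0^\infty\|D_{re_i}f\|_{L^\infty}\frac{dr}{r^2},\qquad \|f\|_\kappa=\kappa[f]_1+[f]_2,\qquad\|f\|=\|f\|_1 .
\]
Note that $\|f\|_\kappa=\|f(\kappa\,\cdot,\cdot)\|$. The four lemmas below are proved in Appendix \ref{app}. Their constants do not depend on $\kappa$.

\begin{Lemme}[Embeddings]\label{lem:norm}
For Lipschitz functions with $f(x)=o(|x|)$, one has $\|f\|\simeq\|f\|_{\Bes}$. For $f\in E$,
\[
\kappa\|\pa_1f\|_{L^\infty}+\|\pa_2f\|_{L^\infty}\lesssim\|f\|_\kappa,\qquad
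\|\cR_2^2f\|\lesssim[f]_2,\qquad
\|f\|\lesssim\|f\|_{\dot B^2_{2,1}}^{2/3}[f]_1^{1/3}.
\]
\end{Lemme}

\begin{Lemme}[Multipliers]\label{lem:mult}
Let $q(\xi)=\alpha_1\xi_1^2+\alpha_2\xi_2^2$ with $\alpha_i\in\mathbb C\setminus\{0\}$. Assume that $|q(\xi)|\ge c_0(|\alpha_1|\xi_1^2+|\alpha_2|\xi_2^2)$ for some $c_0>0$. Then the multiplier $\xi_i\xi_k/q(\xi)$ has norm at most $C(c_0)|\alpha_i\alpha_k|^{-1/2}$ on $(E,\|\cdot\|_\kappa)$.
\end{Lemme}

In particular $\PP$ and $A$ are bounded uniformly in $\kappa$. Moreover, if $1\le L\le\kappa^2$, every $f\in E$ splits as
\begin{equation}\label{split}
f=f'+Af'',\qquad\|f'\|_\kappa\lesssim\kappa L^{-1/2}[f]_2,\qquad\|f''\|_\kappa\lesssim L\|f\|_\kappa .
\end{equation}
To see this, define $f'$ and $f''$ by the multipliers $\xi_2^2/(L\xi_1^2+\xi_2^2)$ and $L|\xi|^2/(L\xi_1^2+\xi_2^2)$. After a dilation of $x_1$, Lemma \ref{lem:norm} gives $\|f'\|_{\sqrt L}\lesssim[f]_2$. Lemma \ref{lem:mult} gives the bound on $f''$.

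\begin{Lemme}[Jacobians]\label{lem:jac}
For each $\kappa\ge1$ there is a bilinear map $B=(B_1,B_2):E\times E\to E^2$ such that $\curl B(f,g)=\{f,g\}$ and
\begin{equation}\label{jac1}
\|B_i(f,g)\|_\kappa\lesssim\|f\|_\kappa\|\pa_ig\|_{L^\infty}+\|g\|_\kappa\|\pa_if\|_{L^\infty},\qquad i=1,2.
\end{equation}
Consequently,
\begin{equation}\label{jac2}
\kappa\|B_1(f,g)\|_\kappa+\|B_2(f,g)\|_\kappa\lesssim\|f\|_\kappa\|g\|_\kappa .
\end{equation}
\end{Lemme}

We write $B^\perp=(-B_2,B_1)$, so that $\dv B^\perp(f,g)=-\{f,g\}$.

\begin{Lemme}[Composition]\label{lem:comp}
Let $f\in E$, $\zeta\in E^2$, $\Phi=\id+\zeta$ and $\tilde\zeta=(\zeta_1/\kappa,\zeta_2)$.
\begin{itemize}
\item[(i)] $f\circ\Phi\in E$, and $\|f\circ\Phi\|_{\kappa'}\lesssim\|f\|_\kappa(1+\|\tilde\zeta\|_{\kappa'})$ for $1\le\kappa'\le\kappa$.
\item[(ii)] If $\Phi$ is onto and $\|\tilde\zeta\|\le1$, then $\big|[f\circ\Phi]_2-[f]_2\big|\lesssim\|\tilde\zeta\|^{1/2}\|f\|_\kappa$. When $\kappa=1$, the same holds for $[\,\cdot\,]_1$.
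\item[(iii)] If $\|\zeta\|$ is small enough, $\Phi$ is invertible, $\Phi^{-1}-\id\in E^2$ and $\|\Phi^{-1}-\id\|\lesssim\|\zeta\|$.
\item[(iv)] Let $u$ be continuous in $(t,x)$ and bounded in $E^2$. Its flow from time $s$ to time $t$ differs from the identity by an element of $E^2$, whose norm is bounded in terms of $|\int_s^t\|u\|\,|$.
\end{itemize}
\end{Lemme}

\section{Proof of Theorem \ref{Thm:main}}

We first justify \eqref{lag}, solve it locally and estimate its linear part. We then carry out the two steps described in the introduction.

\subsection{The Lagrangian system and local existence}
For $\zeta,v\in E^2$, put
\[
\cT(\zeta)v=v+\PP\big(B(v_1,\zeta_1)+B(v_2,\zeta_2)\big)-\QQ\big(B^\perp(v_1,\zeta_2)+B^\perp(\zeta_1,v_2)\big).
\]
Its curl and divergence show that this field does not depend on the value of $\kappa$ used for $B$. It is affine in $\zeta$, and $\|\cT(\zeta)v-v\|\lesssim\|\zeta\|\|v\|$.

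Let $\Phi=\id+\zeta$ and $J=\det\nabla\Phi$. The chain rule reads $\{f\circ\Phi,g\circ\Phi\}=J\{f,g\}\circ\Phi$. Since $\curl U=\{U_1,x_1\}+\{U_2,x_2\}$ and $\dv U=\{U_1,x_2\}+\{x_1,U_2\}$, we obtain, for $U\in E^2$,
\begin{equation}\label{pull}
\curl\cT(\zeta)(U\circ\Phi)=J(\curl U)\circ\Phi,\qquad\dv\cT(\zeta)(U\circ\Phi)=J(\dv U)\circ\Phi .
\end{equation}

Let $(b,u)$ be a solution. A \emph{labelling} is a family $\Phi(t)=\id+\zeta(t)$ with $\pa_t\Phi=u\circ\Phi$, which at some time is a diffeomorphism in $\id+E^2$. By Lemma \ref{lem:comp}, $\zeta$ and $v=u\circ\Phi$ are bounded in $E^2$, so $\zeta$ is Lipschitz in time with values in $E^2$. The functions $J$ and $c=b\circ\Phi-\zeta_2$ are constant in time.

The vorticity $\omega=\curl u$ is a bounded solution of $\nu(\pa_t+u\cdot\nabla)\omega+\omega=-\pa_1b$, and
\[
J(\pa_1b)\circ\Phi=\{c+\zeta_2,a_2+\zeta_2\}=\pa_1(c+\zeta_2)+\{c,\zeta_2\}.
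\]
By \eqref{pull}, the field $w=\cT(\zeta)v$ is divergence free with curl $J\omega\circ\Phi$. Hence
\begin{equation}\label{ode}
\cT(\zeta)\pa_t\zeta=w,\qquad\nu\pa_tw+w=-\cG(\zeta),\qquad\cG(\zeta):=\PP\big((c+\zeta_2)e_2+B(c,\zeta_2)\big).
\end{equation}

We denote by $\id+\zeta^{t_0}$ the labelling with $\zeta^{t_0}(t_0)=0$. For this labelling $\cT(\zeta)$ is invertible near $t_0$, so \eqref{ode} shows that $v$ is continuous there with values in $E^2$. A change of labels acts on $v$ as a bounded linear operator. Therefore $\zeta$ is $C^1$ in time for every labelling. Lemma \ref{lem:comp}(ii), applied to $\zeta^{t_0}$, then shows that $[b(t)]_i$ and $[u(t)]_i$ are continuous functions of $t$.

\begin{Prop}\label{prop:loc}
Let $T_0\ge1$. If $\delta$ is small enough in terms of $T_0$, then \eqref{B} has a unique solution on $[0,T_0]$, and
\[
\|b(t)\|\le C_{T_0}\delta,\qquad\|u(t)\|\le C_{T_0}\big(\delta+e^{-t/\nu}\|u_\inn\|\big).
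\]
In particular $\|u(t)\|\le C_{T_0}\delta$ for $1\le t\le T_0$, and $\int_0^{T_0}\|u\|\,dt\le C_{T_0}\delta$.
\end{Prop}

\begin{proof}
Take $\zeta(0)=0$ and $c=b_\inn$. As long as $\|\zeta\|$ is below a small constant $c_*$, \eqref{ode} is equivalent to $\zeta=\Gamma\zeta$, where
\[
\Gamma\zeta(t)=\int_0^t\cT(\zeta)^{-1}w\,ds,\qquad w(t)=e^{-t/\nu}u_\inn-\frac1\nu\int_0^te^{-(t-s)/\nu}\cG(\zeta(s))\,ds,
\]
with $w=-\cG(\zeta)$ if $\nu=0$. In the norm $|\zeta|_*=\sup_{t\le T_0}e^{-Lt}\|\zeta(t)\|$, $L\ge1$, we have
\[
|\Gamma\zeta|_*\le C\delta+CL^{-1}|\zeta|_*,\qquad|\Gamma\zeta-\Gamma\zeta'|_*\le C(\delta+L^{-1})|\zeta-\zeta'|_* .
\]
Take $L=4C$, and $\delta$ so small that $4C\delta\le1$ and $2C\delta e^{LT_0}<c_*$. Then $\Gamma$ is a contraction of the ball $|\zeta|_*\le2C\delta$ of $C([0,T_0];E^2)$.

Given the fixed point, set $u=\pa_t\zeta\circ\Phi^{-1}$ and $b=(b_\inn+\zeta_2)\circ\Phi^{-1}$. The equation for $b$ holds by construction. By \eqref{pull}, $u$ is divergence free and satisfies the vorticity equation, hence the momentum equation. The bounds follow from Lemma \ref{lem:comp}(i), (iii) and $e^{-1/\nu}\le\nu$. The displacement of any other solution is continuous in $E^2$ and solves $\zeta=\Gamma\zeta$ as long as it is small, so it equals the fixed point.
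\end{proof}

\subsection{Linear estimates}
Fix $\kappa\ge1$, the corresponding map $B$, and a labelling on $[t_1,t_0]$. We collect the nonlinear terms in
\[
F=B^\perp(\zeta_1,\zeta_2),\qquad G=B(v_1,\zeta_1)+B(v_2,\zeta_2),\qquad H=B(c,\zeta_2)+F_2e_2,
\]
and we introduce the unknowns
\[
z=\zeta-F,\qquad\beta=c+z_2=b\circ\Phi-F_2 .
\]
Since $w=v+\PP G-\QQ\pa_tF$, system \eqref{ode} becomes
\begin{equation}\label{lin}
w=\pa_tz+\PP(G+\pa_tF),\qquad\nu\pa_tw+w=-\PP(\beta e_2+H).
\end{equation}
Given $\chi\in C_c^\infty(0,1)$ and $0<\tau\le t_0-t_1$, we write
\[
\langle f\rangle=\int\chi_\tau f\,dt,\qquad\chi_\tau(t)=\frac1\tau\chi\Big(\frac{t_0-t}\tau\Big),\qquad\varrho(t)=\tau+t_0-t,\qquad\varrho_1=\varrho(t_1).
\]
For a vector field $f$, we set $|f|_\varrho=\varrho^{1/2}\|f_1\|_\kappa+\|f_2\|_\kappa$.

\begin{Lemme}\label{lem:lin}
Let $\beta(t_1)=\beta'+A\beta''$ with $\beta',\beta''\in E$, and define
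\begin{align*}
\cI_n={}&\varrho_1^{-n}\|\beta'\|_\kappa+\varrho_1^{-1-n}\big(\|\beta''\|_\kappa+|w(t_1)|_{\varrho_1}+|F(t_1)|_{\varrho_1}\big)\\
&+\int_{t_1}^{t_0}\varrho^{-1-n}\big(|G|_\varrho+|H|_\varrho+\varrho^{-1}|F|_\varrho\big)\,dt .
\end{align*}
Then, with a constant depending only on $\chi$ and $\eps_0$,
\[
\|\langle\beta\rangle\|_\kappa\le C_\chi\cI_0,\qquad\|\langle\pa_tz\rangle\|_\kappa\le C_\chi\cI_{1/2},\qquad\|\langle\pa_t\beta\rangle\|_\kappa\le C_\chi\cI_1 .
\]
\end{Lemme}

\begin{proof}
\textbf{i) Laplace transform.} Translate time so that $t_1=0$. Extend $F,G,H$ as constants beyond $t_0$, and extend $z,w$ by solving \eqref{lin}, which is a linear differential equation with bounded coefficients. The field $y=z-z(0)+\PP(\beta''e_2)$ is divergence free. Hence $\PP(y_2e_2)=Ay$, and moreover $\beta=\beta'+y_2$. Set $\mu=\lambda+\nu\lambda^2$ and $M=(\mu+A)^{-1}\PP$. For $\operatorname{Re}\lambda$ large, the Laplace transform of \eqref{lin} gives
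\begin{equation}\label{lap}
\hat y=M\big(\nu w(0)-\lambda^{-1}\beta'e_2-\hat H\big)+(1+\nu\lambda)M\big(\beta''e_2+F(0)-\hat G-\lambda\hat F\big).
\end{equation}

\textbf{ii) Resolvent bounds.} For $\nu>0$ and $s\in[0,1]$, the roots $\lambda_\pm$ of $\mu+s$ lie in the cone $|\operatorname{Im}\lambda|\le-2\eps_0\operatorname{Re}\lambda$. Choose a sector $\Sigma=\{|\arg\lambda|<\pi/2+\vartheta\}$, $\vartheta>0$, whose closure meets this cone only at $0$. For $\lambda\in\Sigma$,
\[
|\mu+s|\gtrsim\nu(|\lambda|+|\lambda_+|)(|\lambda|+|\lambda_-|)\ge\ell|\lambda|+s,\qquad\ell:=1+\nu|\lambda| .
\]
The resulting bound also holds for $\nu=0$. It implies $|\mu|\simeq\ell|\lambda|$ and $|1+\mu|\gtrsim\ell(1+|\lambda|)$. With $s=\xi_1^2/|\xi|^2$, it also shows that Lemma \ref{lem:mult} applies to $q=(1+\mu)\xi_1^2+\mu\xi_2^2$. Thus $\mu+A$ is invertible, and $M$ is holomorphic on $\Sigma$. The symbols of $M_{11}$, $M_{12}=M_{21}$ and $M_{22}$ are $\xi_2^2/q$, $-\xi_1\xi_2/q$ and $\xi_1^2/q$. Their operator norms for $\|\cdot\|_\kappa$ therefore satisfy
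\[
\ell\|M_{11}\|\lesssim|\lambda|^{-1},\qquad\ell\|M_{12}\|\lesssim|\lambda|^{-1/2}(1+|\lambda|)^{-1/2},\qquad\ell\|M_{22}\|\lesssim(1+|\lambda|)^{-1}.
\]
We use this in the following form. Let $(m_1,m_2)$ be the second row of $\lambda^nM$ if $n\in\{0,1\}$, and either row of $\lambda M$ if $n=1/2$. Then
\begin{equation}\label{rows}
\ell\|m_1\|\lesssim|\lambda|^{n-1/2},\qquad\ell\|m_2\|\lesssim|\lambda|^n .
\end{equation}

\textbf{iii) Kernel bounds.} Let $m$ be operator-valued and holomorphic on $\Sigma$, with $\|m(\lambda)\|\lesssim|\lambda|^p$. We claim that $m$ is the Laplace transform of a distribution $k$ supported in $[0,\infty)$, and that
\begin{equation}\label{ker}
\Big\|\int\chi_\tau(t')k(t'-t)\,dt'\Big\|\le C_\chi\,\varrho(t)^{-1-p},\qquad0\le t\le t_0 .
\end{equation}
Take an integer $N>\max(p,0)$. For $t>0$ let $k_N(t)=\frac1{2\pi i}\int e^{\lambda t}\lambda^{-N}m(\lambda)\,d\lambda$, where the contour consists of the rays $\arg\lambda=\pm(\pi+\vartheta)/2$ joined by an arc of radius $1/t$. Then $\|\pa_t^lk_N(t)\|\lesssim t^{N-p-1-l}$ for $0\le l\le N$. Extended by zero, $k_N$ has Laplace transform $\lambda^{-N}m$, and we take $k=\pa_t^Nk_N$. If $t_0-t\ge2\tau$, then $t'-t\simeq\varrho(t)$ on the support of $\chi_\tau$, and \eqref{ker} follows from the case $l=N$. Otherwise we move the $N$ derivatives to $\chi_\tau$, and obtain the bound $C_\chi\tau^{-N-1}\int_0^{2\tau}r^{N-p-1}dr\le C_\chi\tau^{-1-p}$. This proves the claim.

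Finally, apply \eqref{ker} to each term of $\hat y_2$, $\lambda\hat y$ and $\lambda\hat y_2$ given by \eqref{lap}, treating the initial values as Dirac masses at $t=0$. By \eqref{rows}, we may take $p=n-1/2$ for the first components of $G$, $H$, $w(0)$, $F(0)$, and $p=n$ for their second components and for $\beta''$. The exponents for $F$ are larger by one, and $p=n-1$ for $\beta'$. The sum of these contributions is at most $C_\chi\cI_n$.
\end{proof}

\subsection{I. Reduction to the vertical regularity}
For a solution on $[0,T]$, $T\ge2$, we define
\begin{gather*}
X=\sup_{1\le t\le T}\Big(\|b(t)\|_{\sqrt t}+\sqrt t\,\|u(t)\|_{\sqrt t}\Big),\qquad V=\sup_{1\le t\le T}[b(t)]_2,\\
Y=\sup_{2\le t_0\le T}\ \sup_{t_0/2\le t<t_0}(1-t/t_0)^{-3/4}\|\zeta_2^{t_0}(t)\|_{\sqrt{t_0}} .
\end{gather*}
All three are finite, because $\zeta^{t_0}$ is Lipschitz in time, uniformly in $t_0\le T$. For every labelling and all times $s,s'$,
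\begin{equation}\label{group}
\zeta(s)-\zeta(s')=\zeta^{s'}(s)\circ\Phi(s').
\end{equation}

\begin{Prop}\label{prop:I}
If $\delta+X$ is small enough, then $X+Y\lesssim\delta+V$. The threshold and the constant do not depend on $T$.
\end{Prop}

\begin{proof}
Let $\eta\in(0,1/2]$, to be fixed at the end. By Proposition \ref{prop:loc} and Lemma \ref{lem:comp}, the times $t_0\le\eta^{-2}$ contribute at most $C_\eta\delta$ to $X$ and $Y$. So let $\eta^{-2}\le t_0\le T$, and take
\[
t_1=t_0/2,\qquad\kappa=\sqrt{t_0},\qquad\zeta=\zeta^{t_0},\qquad c=b(t_0),\qquad\sigma=1-t/t_0 .
\]

\textbf{i) The flow.} Let $Z=\sup_{[t_1,t_0]}\|\tilde\zeta\|_\kappa$, which is finite. We have $\zeta_1=-\int_t^{t_0}u_1\circ\Phi$ and $\zeta_2=b\circ\Phi-c$. Lemma \ref{lem:comp}(i) gives $Z\lesssim X(1+Z)$, hence $Z\lesssim X$. It follows that
\begin{equation}\label{back}
\|v\|_\kappa\lesssim X/\kappa,\qquad\|\zeta_1\|_\kappa\lesssim X\kappa\sigma,\qquad\|\zeta_2\|_\kappa\lesssim\min(X,Y\sigma^{3/4}).
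\end{equation}

\textbf{ii) The nonlinear terms.} Set $Q=X(X+Y)$. By \eqref{jac2} and \eqref{back},
\[
\kappa^{-1}\|F_1\|_\kappa+\|F_2\|_\kappa\lesssim Q\sigma^{7/4},\qquad|G|_{t_0}+|H|_{t_0}\lesssim Q\sigma^{3/4}.
\]
Since $\sigma t_0\le\varrho\le t_0$, we deduce that
\begin{equation}\label{force}
|G|_\varrho+|H|_\varrho+\varrho^{-1}|F|_\varrho\lesssim Q\,(\varrho/t_0)^{3/4}.
\end{equation}

\textbf{iii) The values at $t_1$.} In the same way, $\kappa^{-1}\|F_1(t_1)\|_\kappa+\|F_2(t_1)\|_\kappa\lesssim X^2$ and $\|\beta(t_1)\|_\kappa\lesssim X$. Since $w=\PP(v+G)$, we also have $\|w(t_1)\|_\kappa\lesssim X$. Lemma \ref{lem:comp}(ii) gives
\[
[\beta(t_1)]_2\le[b(t_1)\circ\Phi(t_1)]_2+CX^2\le V+CX^{3/2}.
\]
We split $\beta(t_1)$ by \eqref{split} with $L=\eta t_0\ge1$. As $\varrho_1\simeq t_0$ and $t_0^{-1/2}\le\eta$, we get
\[
\|\beta'\|_\kappa+\varrho_1^{-1}\big(\|\beta''\|_\kappa+|w(t_1)|_{\varrho_1}+|F(t_1)|_{\varrho_1}\big)\lesssim R:=\eta^{-1/2}(V+X^{3/2})+\eta X+Q .
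\]
Together with \eqref{force}, this yields, for all $0<\tau\le t_0/2$,
\begin{equation}\label{In}
\cI_0\lesssim R,\qquad\cI_{1/2}\lesssim R\,t_0^{-1/2},\qquad\tau\cI_1\lesssim R\,(\tau/t_0)^{3/4}.
\end{equation}

\textbf{iv) Control of $X$.} Fix $\chi$ with $\int\chi=1$ and let $\tau\to0$ in Lemma \ref{lem:lin}. Since $F$ is quadratic in $\zeta$, both $F$ and $\pa_tF$ vanish at $t_0$. Hence $\langle\beta\rangle\to b(t_0)$ and $\langle\pa_tz\rangle\to u(t_0)$, and \eqref{In} gives
\[
\|b(t_0)\|_\kappa+\kappa\|u(t_0)\|_\kappa\lesssim R .
\]

\textbf{v) Control of $Y$.} Let $\theta\in(0,1/2)$. Choose $\chi$ increasing from $0$ to $1$ on $[0,\theta]$, equal to $1$ on $[\theta,1-\theta]$, and decreasing to $0$ on $[1-\theta,1]$. Given $t\in[t_1,t_0)$, take $\tau=t_0-t$. An integration by parts gives
\[
\tau\langle\pa_t\beta\rangle=\int_0^1\chi'(r)\,(\zeta_2-F_2)(t_0-\tau r)\,dr .
\]
This is an average of $\zeta_2-F_2$ over $[t_0-\theta\tau,t_0]$ minus an average over $[t,t+\theta\tau]$. By \eqref{group} and Lemma \ref{lem:comp}(i), the oscillation of $\zeta_2$ on each of these intervals is at most $CY(\theta\sigma)^{3/4}$ in the norm $\|\cdot\|_\kappa$. Since $\zeta_2(t_0)=0$, Lemma \ref{lem:lin} and \eqref{In} give
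\[
\sigma^{-3/4}\|\zeta_2(t)\|_\kappa\le C\theta^{3/4}Y+C_\theta R .
\]

Altogether, $X+Y\le C_\eta\delta+C\theta^{3/4}Y+C_\theta R$, where $C$ and $C_\theta$ do not depend on $\eta$. We fix $\theta$ with $C\theta^{3/4}\le1/4$, and then $\eta$ with $C_\theta\eta\le1/4$. The terms $X^{3/2}$ and $Q$ in $R$ are absorbed when $X$ is small.
\end{proof}

\subsection{II. Control of the vertical regularity}

\begin{Prop}\label{prop:II}
If $\delta+X$ is small enough, then for every $\theta\in(0,1/2)$,
\[
V\le C_\theta(\delta+X^{3/2})+C\theta^{3/4}Y .
\]
The threshold and the constants do not depend on $T$.
\end{Prop}

\begin{proof}
We use the labelling defined by $\Phi(1)=(\id-b(1)e_2)^{-1}$, which exists by Lemma \ref{lem:comp}(iii). Then
\[
\zeta_1(1)=0,\qquad c=0,\qquad\zeta_2=b\circ\Phi,\qquad J=1+\pa_2\zeta_2(1).
\]

\textbf{i) The flow.} Let $Z=\sup_{[1,T]}(t^{-1/2}\|\zeta_1\|+\|\zeta_2\|)$, which is finite. Lemma \ref{lem:comp}(i), with $\kappa=\sqrt t$ and $\kappa'=1$, gives $\|\zeta_2\|+t^{1/2}\|v\|\lesssim X(1+Z)$. Integrating $v_1$ in time, we find $Z\lesssim X(1+Z)$. Hence
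\begin{equation}\label{glob1}
t^{-1/2}\|\zeta_1\|+\|\zeta_2\|+t^{1/2}\|v\|\lesssim X .
\end{equation}
Horizontal derivatives are better by a factor $t^{-1/2}$. Indeed $a_2=(x_2-b)\circ\Phi$, so that $\pa_1\Phi_k=\{\Phi_k,a_2\}=J\{x_k,x_2-b\}\circ\Phi$. In other words,
\[
1+\pa_1\zeta_1=J\,(1-\pa_2b)\circ\Phi,\qquad\pa_1\zeta_2=J\,(\pa_1b)\circ\Phi .
\]
Moreover $\pa_1v=(\pa_1u\circ\Phi)(1+\pa_1\zeta_1)+(\pa_2u\circ\Phi)\pa_1\zeta_2$. By Lemma \ref{lem:norm} and the definition of $X$,
\begin{equation}\label{glob2}
\|\pa_1\zeta_1\|_{L^\infty}+t^{1/2}\|\pa_1\zeta_2\|_{L^\infty}+t\|\pa_1v\|_{L^\infty}\lesssim X .
\end{equation}

\textbf{ii) Time averages.} We define $F,G,H$ with $\kappa=1$. Then $H=F_2e_2$, and \eqref{jac1}, \eqref{glob1}, \eqref{glob2} give
\[
t^{-1/2}\|F_1\|+\|F_2\|+t^{1/2}\|G_1\|+\|G_2\|\lesssim X^2 .
\]
Also $F(1)=0$, and $\|\beta(1)\|+\|w(1)\|\lesssim\delta$ by Proposition \ref{prop:loc}. Let $2\le t_0\le T$. We apply Lemma \ref{lem:lin} with $t_1=1$, $\tau=\theta t_0$, $\beta''=0$, and a fixed $\chi\ge0$ of integral one. As $\theta t_0\le\varrho\le2t_0$,
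\[
\|\langle\beta\rangle\|\le C_\theta\Big(\delta+\frac{X^2}{t_0}\int_1^{t_0}\Big(\frac{t_0}t\Big)^{1/2}dt\Big)\le C_\theta(\delta+X^2).
\]

\textbf{iii) Return to $b$.} By \eqref{group}, \eqref{glob1} and Lemma \ref{lem:comp}(i), for $t\in[t_0-\tau,t_0]$,
\[
\|\zeta_2(t)-\zeta_2(t_0)\|\lesssim\|\zeta_2^{t_0}(t)\|_{\sqrt{t_0}}\le\theta^{3/4}Y .
\]
Since $\zeta_2=\beta+F_2$, it follows that $\|\zeta_2(t_0)\|\le C_\theta(\delta+X^2)+C\theta^{3/4}Y$. Finally, Lemma \ref{lem:comp}(ii) with $\kappa=\sqrt{t_0}$ and \eqref{glob1} give $[b(t_0)]_2\le[\zeta_2(t_0)]_2+CX^{3/2}$. The times $1\le t_0\le2$ are covered by Proposition \ref{prop:loc}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Thm:main}}
We insert Proposition \ref{prop:II} in Proposition \ref{prop:I}, and fix $\theta$ small enough to absorb $Y$. This gives $X\lesssim\delta+X^{3/2}$. So there are $c_1,C_0>0$, independent of $T$ and $\eps$, such that for small $\delta$,
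\begin{equation}\label{boot}
X\le c_1\quad\Longrightarrow\quad X\le C_0\delta .
\end{equation}
The quantity $X$ is continuous in $T$, and it is $O(\delta)$ for $T=2$. If $\delta_0$ is small, we therefore have $X\le C_0\delta$ as long as the solution exists. In particular $\|b(T)\|+\nu\|u(T)\|\lesssim\delta$, and Proposition \ref{prop:loc} extends the solution uniquely to $[0,T+1]$. The solution is thus global and unique.

Estimates \eqref{stab} and \eqref{decay} follow from $X\le C_0\delta$, Proposition \ref{prop:loc}, Lemma \ref{lem:norm} and the identity $\pa_2u_2=-\pa_1u_1$. \qed

\section{Proof of Theorem \ref{Thm:sob}}

In this section constants may depend on $s_0,s_1$. We write $|f|_s^2=\sum_k2^{2ks}\|\ddk f\|_{L^2}^2$ and $(\cdot,\cdot)_s$ for the corresponding scalar product, and we let $s\in\{s_0,s_1\}$.

\subsection{Energy estimates}
For a divergence-free $u\in\cH$, we claim that
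\begin{align}
|(u\cdot\nabla f,f)_s|&\lesssim\|\nabla u_2\|_{L^\infty}|f|_s^2+\big(\|\nabla u\|_{L^\infty}|\cR_1f|_s+\|\pa_1f\|_{L^\infty}|u|_s\big)|f|_s\label{tri1}\\
&\quad+\|\nabla f\|_{L^\infty}|u|_s|\cR_1f|_s,\notag\\
|(u\cdot\nabla f,f)_{s-1}|&\lesssim\|\nabla u\|_{L^\infty}|f|_{s-1}^2+\|f\|_{L^\infty}|u|_s|f|_{s-1}.\label{tri2}
\end{align}
To prove this, split $u=u^\flat+\sum_{j\ge k-3}\ddj u$ in $(\ddk(u\cdot\nabla f),\ddk f)_{L^2}$. The contribution of $u^\flat$ is
\[
\sum_{i=1,2}\ \sum_{|l-k|\le2}\big([\ddk,u_i^\flat]\pa_i\dot\Delta_lf,\ddk f\big)_{L^2},
\]
and we use $\|[\ddk,u_i^\flat]g\|_{L^2}\lesssim2^{-k}\|\nabla u_i\|_{L^\infty}\|g\|_{L^2}$; see \cite[Lemma 2.97]{BCD}. For the other terms, write $\ddj u\cdot\nabla f=\{\psi_j,f\}$ with $\|\psi_j\|_{L^2}\simeq2^{-j}\|\ddj u\|_{L^2}$. An integration by parts bounds their contribution by
\[
\Big|\int\psi_j\{f,\ddk^2f\}\Big|\lesssim2^{k-j}\|\ddj u\|_{L^2}\big(\|\pa_1f\|_{L^\infty}\|\ddk f\|_{L^2}+\|\pa_2f\|_{L^\infty}\|\ddk\cR_1f\|_{L^2}\big).
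\]
In divergence form, it is also bounded by $C2^k\|\ddj u\|_{L^2}\|f\|_{L^\infty}\|\ddk f\|_{L^2}$. Since $s>0$, summation gives \eqref{tri1} and \eqref{tri2}.

The energy identity for \eqref{B} is
\begin{equation}\label{en0}
\frac12\frac d{dt}\big(|b|_s^2+\nu|u|_s^2\big)+|u|_s^2=-(u\cdot\nabla b,b)_s-\nu(u\cdot\nabla u,u)_s .
\end{equation}
By \eqref{tri1}, its right-hand side is at most
\begin{equation}\label{tame}
C\|\nabla u\|_{L^\infty}\big(|b|_s^2+\nu|u|_s^2\big)+C\|\nabla b\|_{L^\infty}|u|_s|b|_s .
\end{equation}
The classical energy method therefore provides a local solution in $\cH$, which continues as long as $\nabla b$ and $\nabla u$ stay bounded. We have $\cH\subset\dot B^2_{2,1}\cap L^\infty$. After the change of frame \eqref{gauge}, which preserves all homogeneous seminorms, this solution is the one of Theorem \ref{Thm:main}. Hence it is global. Note also that $\delta\lesssim K$.

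On $[0,1]$, estimate \eqref{sob1} follows from \eqref{en0}, \eqref{tame} and Proposition \ref{prop:loc}. For $t\ge1$ we use the good unknown of \cite{BCP}, here in the form $\varpi=\omega+\pa_1b$. It vanishes if $\nu=0$, and in general it solves
\[
\nu(\pa_t+u\cdot\nabla)\varpi+\varpi=\nu\big(\pa_1u_2+\{b,u_2\}\big).
\]
The terms of the series \eqref{Bdef} have spectrum in balls of radius $C2^j$. As $s>0$, this gives $|\{b,u_2\}|_{s-1}\lesssim\|\nabla b\|_{L^\infty}|u|_s+\|\nabla u_2\|_{L^\infty}|b|_s$. Since $\|(\nabla b,\nabla u)\|_{L^\infty}\lesssim\delta$, \eqref{tri2} yields
\[
\nu\frac d{dt}|\varpi|_{s-1}^2+|\varpi|_{s-1}^2\lesssim|u|_s^2+\|\nabla u_2\|_{L^\infty}^2|b|_s^2 .
\]
We add a small multiple $c'$ of this inequality to twice \eqref{en0}. We then use \eqref{tri1}, the bound $|\cR_1b|_s\lesssim|u|_s+|\varpi|_{s-1}$ and Young's inequality. For $\mathcal E=|b|_s^2+\nu|u|_s^2+c'\nu|\varpi|_{s-1}^2\simeq|b|_s^2+\nu|u|_s^2$, we obtain, with $c''>0$,
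\begin{equation}\label{en}
\frac{d\mathcal E}{dt}+c''\big(|u|_s^2+|\cR_1b|_s^2\big)\le C\Theta\mathcal E,\qquad\Theta=\|\nabla u_2\|_{L^\infty}+\|(\nabla u,\pa_1b)\|_{L^\infty}^2 .
\end{equation}

\subsection{Decay}
By \eqref{decay}, $\Theta\lesssim\delta/t$. Hence $\|b(t)\|_\cH\lesssim Kt^{C\delta}$ for $t\ge1$. Let $m(t)=\|b(t)\|+\|u(t)\|$, which is $O(\delta)$ for $t\ge1$. For $t\ge2$, we apply the bound \eqref{boot} with $t/2$ as initial time:
\begin{equation}\label{restart}
t^{1/2}\big([b(t)]_1+\|u(t)\|\big)+t\,\Theta(t)\lesssim m(t/2).
\end{equation}
The last inequality of Lemma \ref{lem:norm} then gives
\begin{equation}\label{rec}
m(t)\lesssim\|b(t)\|_\cH^{2/3}\big(t^{-1/2}m(t/2)\big)^{1/3}+t^{-1/2}m(t/2).
\end{equation}
For small $\delta$ this implies $m(t)\lesssim Kt^{-1/7}$. By \eqref{restart}, $\int_1^\infty\Theta\,dt\lesssim K$, and \eqref{en} proves \eqref{sob1}.

Going back to \eqref{rec}, we see that $g(t)=t^{1/4}m(t)$ satisfies
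\[
g(t)\lesssim(Ke^{CK})^{2/3}g(t/2)^{1/3}+K .
\]
Taking the supremum over bounded intervals gives $g\lesssim Ke^{CK}$. With \eqref{restart}, this proves \eqref{sob2}. \qed

\section{Proof of the relaxation limit, Theorem \ref{Thm:relax}}

We use the labellings with $\zeta^\eps(0)=\zeta^0(0)=0$. Both solutions then satisfy \eqref{ode} with the same affine map $\cG$, and $J=1$. Since $\int_0^T\|u^\eps\|\,dt\le C_T$, Lemma \ref{lem:comp} shows that the two flows and their inverses stay bounded in $\id+E^2$, and that $\int_0^T\|v^\eps\|\,dt\le C_T$.

Write $(\Phi^0)^{-1}=\id+\check\zeta$. Let $v\in E^2$ and $f=\cT(\zeta^0)v$. Comparing curls and divergences by means of \eqref{pull}, we find
\[
v\circ(\Phi^0)^{-1}=\cT(\check\zeta)\big(f\circ(\Phi^0)^{-1}\big).
\]
Hence $\|v\|\le C_T\|\cT(\zeta^0)v\|$. With $d=w^\eps-w^0$, it follows that
\[
\|v^\eps-v^0\|\le C_T\big(\|d\|+\|v^\eps\|\,\|\zeta^\eps-\zeta^0\|\big).
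\]
Next, $\nu\pa_td+d=\cG(\zeta^0)-\cG(\zeta^\eps)-\nu\pa_tw^0$, and $\|\pa_tw^0\|\lesssim\|v^0\|\le C_T\|b_\inn\|$. Therefore
\[
\int_0^t\|d\|\,ds\le C_T\,\nu\|(b_\inn,u_\inn)\|+C\int_0^t\|\zeta^\eps-\zeta^0\|\,ds .
\]
Gronwall's lemma gives the estimate for $\Phi^\eps-\Phi^0$.

Both flows are bi-Lipschitz and fix the origin, so $|(\Phi^\eps)^{-1}(x)-(\Phi^0)^{-1}(x)|\le C_T\|\zeta^\eps-\zeta^0\|\,|x|$. The estimate for $b^\eps-b^0$ follows, because $b-x_2$ is transported and $b_\inn$ is Lipschitz. \qed

\section{Proof of Theorem \ref{Thm:inst}}

\textbf{i) The data.} Let $\psi\in C_c^\infty$ be equal to $x_2$ on the unit disc, and set
\[
f_n(x)=\frac1n\sum_{j=1}^n2^{-j}\psi(2^jx).
\]
The sequence $2^{k(1+2/p)}\|\ddk\psi\|_{L^p}$ is summable. By Young's inequality, $\|f_n\|_{\dot B^{1+2/p}_{p,r}}\lesssim n^{1/r-1}$, which tends to $0$. On the disc $\mathcal D=\{|x|\le2^{-n}\}$ we have $f_n=x_2$. We take $n$ large and $b_\inn=f_n+2d\phi$, where $\phi\in C_c^\infty$ is supported inside $\mathcal D$, $\phi(0)=1$, and $d>0$ is small. The transported quantity $b_\inn-x_2$ equals $2d$ at the origin and $0$ on $\pa\mathcal D$.

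\textbf{ii) A lower bound.} Let $\Phi$ be the flow of the solution. The downward vertical ray from $x'=\Phi(t,0)$ meets $\Phi(t,\pa\mathcal D)$ at some point $x''$. Then $b(t,x')-b(t,x'')=2d+x_2'-x_2''\ge2d$. Hence
\begin{equation}\label{low}
\|b(t)\|_{L^\infty}\ge d\qquad\text{for all }t<T^* .
\end{equation}

\textbf{iii) Contradiction.} Suppose that the supremum in the theorem is finite. Then $b$ and $u$ are both bounded in $\dot B^1_{\infty,\infty}$; for $\eps=0$ this uses $u=-\PP(be_2)$. We also have
\[
\|b(t)\|_{L^2}^2+\nu\|u(t)\|_{L^2}^2+2\int_0^t\|u\|_{L^2}^2\,ds=\|b_\inn\|_{L^2}^2 .
\]
Recall the logarithmic inequality $\|\nabla f\|_{L^\infty}\lesssim\|f\|_{L^2}+(1+\|f\|_{\dot B^1_{\infty,\infty}})\log(e+\|f\|_{H^3})$. Inserted in \eqref{en0}--\eqref{tame}, it rules out blow-up in finite time. Thus $T^*=\infty$.

By \eqref{low}, there are points $x^l$ with $|b(l,x^l)|\ge d$ for $l\in\mathbb N$. Let $(b^l,u^l)(t,x)=(b,u)(l+t,x^l+x)$ for $0\le t\le1$. Then $u^l\to0$ in $L^2((0,1)\times\R^2)$. The functions $b^l(0)$ are bounded in $L^2\cap\dot B^1_{\infty,\infty}\subset C^{1/2}$. Along a subsequence they converge locally uniformly to a continuous $b^\infty\in L^2$, with $|b^\infty(0)|\ge d$.

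The equation $\pa_tb^l=u_2^l-\dv(b^lu^l)$ shows that $b^l$ tends to the time-independent function $b^\infty$ in the sense of distributions on $(0,1)\times\R^2$. In the same sense,
\[
\pa_1b^l=-\curl\big(u^l+\nu\pa_tu^l+\nu\dv(u^l\otimes u^l)\big)\longrightarrow0 .
\]
So $b^\infty$ is square integrable and independent of $x_1$. It must vanish, which is a contradiction. \qed

\appendix
\section{Proofs of the technical lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:norm}}
Let $\omega_f(r)=\sup_{|h|\le r}\|D_hf\|_{L^\infty}$. Bernstein's inequality gives $\|D_h\ddj f\|_{L^\infty}\lesssim\min(1,4^j|h|^2)\|\ddj f\|_{L^\infty}$. Hence, for $f\in E$,
\begin{equation}\label{modulus}
[f]_i\le\int_0^\infty\omega_f(r)\frac{dr}{r^2}\lesssim\|f\|_{\Bes}.
\end{equation}
Conversely, $D_{re_i}$ has symbol $-4\sin^2(r\xi_i/2)$. For $2^{-j-1}\le r\le2^{-j}$, the functions
\[
\frac{\varphi(2^{-j}\xi)\,\xi_i^2}{|\xi|^2\sin^2(r\xi_i/2)}
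\]
are dilates of a bounded family in $C_c^\infty$. Thus $\|\ddj\cR_i^2f\|_{L^\infty}\lesssim\|D_{re_i}f\|_{L^\infty}$ for any Lipschitz $f$. Integrating against $dr/r^2$ and summing over $j$, we get $\|\cR_i^2f\|_{\Bes}\lesssim[f]_i$. Since $\cR_1^2+\cR_2^2=-1$, the two norms are equivalent. The gradient bound follows by dilation.

For the last inequality, let $\alpha>0$ and $L=2^{-j}/\alpha$, and write
\[
\ddj f(x)=\frac1{2L}\int_{L\le|r|\le2L}\ddj f(x+re_1)\,dr-\frac1{2L}\int_L^{2L}D_{re_1}\ddj f(x)\,dr .
\]
We apply the Cauchy-Schwarz inequality in $x_1$ and Bernstein's inequality in $x_2$ to the first term. This gives
\[
2^j\|\ddj f\|_{L^\infty}\lesssim\alpha^{1/2}4^j\|\ddj f\|_{L^2}+\alpha^{-1}\int_L^{2L}\|D_{re_1}f\|_{L^\infty}\frac{dr}{r^2}.
\]
It remains to sum over $j$ and to optimize in $\alpha$. \qed

\subsection{Proof of Lemma \ref{lem:mult}}
For fixed $c_0$, the family of symbols $m=|\alpha_i\alpha_k|^{1/2}\xi_i\xi_k/q$ is invariant under dilation of either variable. We may therefore take $\kappa=1$. It is enough to bound the $L^1$ norm of the kernel of $\tilde\varphi m$, for a fixed $\tilde\varphi\in C_c^\infty(\R^2\setminus\{0\})$.

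Write $\tilde\varphi=\chi(\xi_1)\varphi_1(\xi)+\chi(\xi_2)\varphi_2(\xi)$, with $\chi\in C_c^\infty(\R\setminus\{0\})$ and $\varphi_1,\varphi_2\in C_c^\infty(\R^2)$. By symmetry, it suffices to show that $\chi(\xi_1)m$ is the Fourier transform of a measure of bounded mass. A dilation of $\xi_2$ does not change this mass. Up to a factor of modulus one, we may thus assume that
\[
m=\frac{\xi_i\xi_k}{\gamma^2\xi_1^2+\xi_2^2},\qquad|\gamma|=1,\qquad\operatorname{Re}\gamma=\tfrac12|\gamma^2+1|\ge c_0 .
\]
The case $i=k=2$ reduces to $i=k=1$ by subtracting $1$. In the other two cases, the inverse Fourier transform of $m$ in $\xi_2$ is
\[
\frac{|\xi_1|}{2\gamma}e^{-\gamma|\xi_1x_2|}\qquad\text{or}\qquad\frac{\mathrm i\,\xi_1}2\operatorname{sgn}(x_2)\,e^{-\gamma|\xi_1x_2|}.
\]
After multiplication by $\chi(\xi_1)$, two integrations by parts in $\xi_1$ bound the kernel by $C(1+x_1^2)^{-1}e^{-|x_2|/C}$, with $C=C(c_0)$. \qed

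\subsection{Proof of Lemma \ref{lem:jac}}
For $\kappa=1$ we use Bony's decomposition in the form
\begin{equation}\label{Bdef}
B(f,g)=\sum_j\Big(\ddj f\sum_{k\le j}\nabla\ddk g-\ddj g\sum_{k<j}\nabla\ddk f\Big),
\end{equation}
where the value at the origin is subtracted from each term. The $j$-th term has spectrum in a ball of radius $C2^j$, so its norm in $E$ is at most $C2^j$ times its supremum. Its $i$-th component is bounded by
\[
C\big(\|\ddj f\|_{L^\infty}\|\pa_ig\|_{L^\infty}+\|\ddj g\|_{L^\infty}\|\pa_if\|_{L^\infty}\big).
\]
Hence the series converges in $E^2$, and \eqref{jac1} holds. Its curl is
\[
\sum_{k\le j}\{\ddj f,\ddk g\}+\sum_{k<j}\{\ddk f,\ddj g\}=\{f,g\}.
\]
For general $\kappa$, we use the same formula with the blocks of symbol $\varphi(2^{-j}\kappa\xi_1,2^{-j}\xi_2)$. Estimate \eqref{jac2} follows from \eqref{jac1} and Lemma \ref{lem:norm}. \qed

\subsection{Proof of Lemma \ref{lem:comp}}
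Write $f\circ\Phi=g\circ\Psi$, where $g=f(\kappa\,\cdot,\cdot)$ and $\Psi(a)=(a_1/\kappa,a_2)+\tilde\zeta(a)$. Then $\|g\|=\|f\|_\kappa$. Set $h=\Psi(a+re_i)-\Psi(a)$. Since $\Psi(a-re_i)=\Psi(a)-h+D_{re_i}\tilde\zeta(a)$,
\begin{equation}\label{second}
\big|D_{re_i}(f\circ\Phi)(a)-D_hg(\Psi(a))\big|\le\|\nabla g\|_{L^\infty}\|D_{re_i}\tilde\zeta\|_{L^\infty}.
\end{equation}

(i) The function $f\circ\Phi$ is Lipschitz, vanishes at $0$ and is $o(|a|)$. As $|h|\le r\|\pa_i\Psi\|_{L^\infty}$, \eqref{modulus} and \eqref{second} give
\[
[f\circ\Phi]_i\lesssim\|g\|\big(\|\pa_i\Psi\|_{L^\infty}+[\tilde\zeta]_i\big).
\]
We conclude with Lemma \ref{lem:norm} and $\kappa'\le\kappa$.

(ii) Let $\alpha=\|\tilde\zeta\|\le1$ and $i=2$, so that $|h-re_2|\lesssim\alpha r$. By Bernstein's inequality,
\begin{align*}
\|(D_h-D_{re_2})\ddj g\|_{L^\infty}&\lesssim\min\big(1,\alpha2^jr,\alpha4^jr^2\big)\|\ddj g\|_{L^\infty}\\
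&\le\alpha^{1/2}\min\big((2^jr)^{1/2},(2^jr)^2\big)\|\ddj g\|_{L^\infty}.
\end{align*}
This bound is uniform in $a$. Summed over $j$ and integrated against $dr/r^2$, it gives $C\alpha^{1/2}\|g\|$. Since $\Psi$ is onto and $[g]_2=[f]_2$, the claim follows from \eqref{second}. When $\kappa=1$, the two directions play the same role.

(iii) The map $\zeta$ is a strict contraction. Hence $\Phi$ is invertible, and the iterates $g_0=0$, $g_{n+1}=-\zeta\circ(\id+g_n)$ converge pointwise to $\Phi^{-1}-\id=-\zeta\circ\Phi^{-1}$. This limit is Lipschitz and $o(|x|)$. By (i), $\|g_n\|\lesssim\|\zeta\|$ for all $n$, and Fatou's lemma gives the result.

(iv) The flow is Lipschitz with constant at most $L=\exp(C|\int_s^t\|u\|\,|)$. Its displacement $\zeta=\int_s^tu\circ\Phi$ is $o(|a|)$ by dominated convergence. By \eqref{second} with $\kappa=1$, which only uses that the maps are Lipschitz,
\[
\|D_{re_i}\zeta(t)\|_{L^\infty}\le\Big|\int_s^t\big(\omega_u(Lr)+\|\nabla u\|_{L^\infty}\|D_{re_i}\zeta\|_{L^\infty}\big)\,dt'\Big| .
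\]
We apply Gronwall's lemma, integrate against $dr/r^2$ and use \eqref{modulus}. \qed

\end{document}
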